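# Post hoc false positive control with arbitrary monotone local tests in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closed testing bounds the number of false positives in all subsets of $m$ hypotheses at once. Its local tests can express any spatial structure, but there are $2^m-1$ of them, and the known shortcuts need tests of a special form. We give an approximate shortcut for all monotone local tests, assuming independent null $p$-values. With polynomially many black-box calls, it finds a set $\widehat R$ whose false discovery proportion is at most $q$ with high probability. This set accounts for every discovery that closed testing makes once the $p$-values are multiplied by $K=O(q^{-1}\log m)$. The resulting post hoc bound exceeds that closed testing bound by at most $q|\widehat R|$, on every subset. No procedure can produce such a set with $K$ of smaller order, whatever its running time. When the local tests come from a single global test, the logarithm disappears and $K$ can be taken close to $1/q$, which is also optimal.

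## 1 Introduction

### 1.1 Background

Let $p=(p_1,\dots,p_m)$ be $p$-values, and let $\mathcal H_0\subset[m]=\{1,\dots,m\}$ index the true nulls. A *post hoc bound* of level $\beta$ is a data-dependent function $V$ such that
$$
\mathbb P\big(\forall S\subset[m],\ |S\cap\mathcal H_0|\le V(S)\big)\ge1-\beta. \tag{1}
$$
Its user may choose $S$ after seeing the data. The general way to achieve (1) is closed testing (Marcus et al., 1976; Genovese and Wasserman, 2006; Goeman and Solari, 2011), which applies a local test to each intersection of null hypotheses. Goeman et al. (2021) showed that every post hoc bound is matched or improved by a bound of this kind.

The obstacle is computation. Shortcuts exist for Simes tests (Goeman et al., 2019), exchangeable tests (Dobriban, 2020), sum tests (Tian et al., 2023; Vesely et al., 2023) and tests on intervals (Meijer et al., 2015). Blanchard et al. (2020) instead bound the false positives in a family of reference sets and interpolate. Interpolation is NP-hard in general, but Durand et al. (2018), DBNR below, made it efficient for families with a forest structure. See Durand (2025), Périer et al. (2026) and Tran et al. (2026) for later work on this approach.

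Each of these methods obtains its speed by restricting the structure it can use. The regions of DBNR, for example, are fixed in advance and must be nested or disjoint, so a thin filament that crosses many of them is diluted in each. Tests that adapt to the shape of the signal are easy to write down, but even the cluster-extent test leads to an NP-hard post hoc problem (Goeman et al., 2023). This raises the question of how much power a computable post hoc bound must give up.

### 1.2 Contributions of the paper

We answer this question for independent nulls, assuming only that the local tests are monotone in the $p$-values. They may otherwise depend on the tested intersection in any way.

- **A general shortcut** (Theorem 3.1). Polynomial time costs at most a factor of order $q^{-1}\log m$ in the $p$-values and a fraction $q$ of the reported discoveries. One data-driven reference set suffices.
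- **A sharp constant** (Theorem 3.5). If the local tests derive from one global test of level $\alpha$, any factor above $1+1/((1-\alpha)q)$ suffices. Thus every monotone scan or cluster test can be turned into a procedure that selects individual hypotheses.
- **Matching lower bounds** (Theorem 3.6). For such a reference set to exist, the factor must be at least of order $q^{-1}\log m$ in the first case, and at least $1/q$ in the second.

These results also settle a statistical question. Closed testing can often count false nulls that it cannot name, and this is how DBNR explain their gain over the Simes bound. We show that, for monotone procedures, the worst-case gap between counting and naming is a factor of order $\log m$ in the $p$-values.

Several tools are borrowed. Smoothing a monotone event by adding random points and applying the formula of Russo (1981) are standard in percolation. Added random points also drive the threshold theorems of Frankston et al. (2021) and Park and Pham (2024), and our logarithmic lower bound adapts the coupon-collector example familiar from that subject. Our sequential rule is related to alpha-investing (Foster and Stine, 2008) and to the martingale bounds of Katsevich and Ramdas (2020). Hiding the data among decoys follows Elias and Gygi (2007), Barber and Candès (2015) and Lei and Fithian (2018). Paying for adaptivity by counting possible histories is the description-length argument of Dwork et al. (2015).

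Section 2 fixes the setting and Section 3 states the results. Section 4 describes the algorithms, Section 5 discusses their scope, and Section 6 contains the proofs.

## 2 Preliminaries

### 2.1 Assumptions

Let $m\ge2$. We make the same assumptions as DBNR.

**(Superunif)** $\mathbb P(p_i\le t)\le t$ for all $i\in\mathcal H_0$ and $t\in[0,1]$.

**(Indep)** The null $p$-values are independent of each other and of the vector of non-null $p$-values.

The non-null $p$-values may have any joint law.

### 2.2 Closed testing bounds

Fix $\alpha\in(0,1/2]$. A *monotone family* $\varphi$ consists of tests $\varphi_A:[0,1]^A\to\{0,1\}$, one for each $A\subset[m]$, where $1$ means rejection and $\varphi_\varnothing=0$. Each $\varphi_A$ is nonincreasing in every coordinate and rejects independent uniform variables with probability at most $\alpha$. The closed testing bound is
$$
V_\varphi(S;p)=\max\{|S\cap A|:\varphi_A(p_A)=0\}. \tag{2}
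$$
It is nondecreasing in $p$ and satisfies (1) at level $\alpha$.

The family is *single-step* if $\varphi_A(p_A)=\varphi_{[m]}(p_A,1_{A^c})$ for all $A$, so that one global test is applied with the other $p$-values set to one. The Simes bound used by DBNR and the cluster-extent bound arise in this way.

The next lemma is a version of the argument of Goeman et al. (2021). It shows that (2) is the right benchmark for all monotone methods, including the forest bound of DBNR.

**Lemma 2.1.** *Suppose $V(S;p)$ is nondecreasing in $p$ and satisfies (1) at level $\alpha$ whenever (Superunif) and (Indep) hold. Then $V_\varphi\le V$ for some monotone family $\varphi$.*

### 2.3 Absorbing sets

For $K\ge1$, write $Kp$ for the vector with coordinates $\min(1,Kp_i)$.

**Definition 2.2.** A set $R\subset[m]$ is *$K$-absorbing* if $\varphi_{R^c}\big((Kp)_{R^c}\big)=0$.

Taking $A=R^c$ in (2) shows that an absorbing set satisfies
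$$
|S|-V_\varphi(S;Kp)\le|S\cap R|\qquad\text{for all }S\subset[m]. \tag{3}
$$
So, in every $S$, the set $R$ has at least as many elements as closed testing certifies false nulls. The set $[m]$ is always absorbing. The difficulty is to find an absorbing set that contains few true nulls.

## 3 Post hoc bound for arbitrary monotone local tests

### 3.1 The general shortcut

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Let $q,\beta\in(0,1)$ and*
$$
K\ge\frac{C\log(m/\beta)}{q\beta}.
$$
*For any monotone family, Algorithm 2 below uses $O(m^5\log^3m)$ evaluations of local tests and polynomially many other operations. Its output $\widehat R$ satisfies:*

*(a) under (Superunif) and (Indep), $\ \mathbb P\big(|\widehat R\cap\mathcal H_0|\le q|\widehat R|\big)\ge1-\beta$;*

*(b) for every $p$, the set $\widehat R$ is $K$-absorbing with probability at least $1-2^{-m}$.*

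The algorithm is randomized. The probability in (a) is over the data and the randomization, and the probability in (b) is over the randomization alone. Interpolating from the single reference set $\widehat R$ and using (3) gives the following.

**Corollary 3.2.** *The function*
$$
\widehat V(S)=|S\setminus\widehat R|+\min\big(|S\cap\widehat R|,\lfloor q|\widehat R|\rfloor\big)
$$
*is a post hoc bound of level $\beta$. On the event in (b),*
$$
\widehat V(S)\le V_\varphi(S;Kp)+q|\widehat R|\quad\text{for all }S,\qquad
m-\widehat V([m])\ge(1-q)\big(m-V_\varphi([m];Kp)\big).
$$

On the event in (a), the loss $q|\widehat R|$ is at most a fraction $q/(1-q)$ of the number of false nulls. For Gaussian statistics, the factor $K$ amounts to a small shift of the means. Let $\bar\Phi$ be the standard normal upper tail.

**Corollary 3.3.** *Let $p_i=\bar\Phi(T_i)$, and suppose the local tests are unchanged when $p$-values above $1/2$ are replaced by $1$. Put $\delta=\sqrt{2\log K}$ and $p_i^\delta=\bar\Phi(T_i-\delta)$. On the event in (b),*
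$$
\widehat V(S)\le V_\varphi(S;p^\delta)+q|\widehat R|\qquad\text{for all }S.
$$

For fixed $q$ and $\beta$, one can take $\delta=O(\sqrt{\log\log m})$. By comparison, the Simes bound needs means of order $\sqrt{\log m}$ to certify most of a polynomially sparse signal.

**Example 3.4.** Take an $h\times h$ grid, so that $m=h^2$. A *filament* has one site in each row and moves by at most one column between rows. Let $\varphi_A$ reject if some filament has more than $qh$ sites in $A$ with $p_i\le t$. The level is at most $h6^ht^{qh}$, which is below $\alpha$ for a small constant $t$.

Suppose the false nulls form a filament and have $p$-values $(\log m)^{-2}$. For large $m$, the Simes bound certifies nothing on this filament. With high probability, $\widehat R$ contains at least a fraction $1-q$ of it. The algorithm knows nothing about filaments beyond the answers of the test.

### 3.2 Single-step families

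**Theorem 3.5.** *Let $\varphi$ be a single-step monotone family, let $q,\beta\in(0,1)$, and let*
$$
K>1+\frac1{(1-\alpha)q}.
$$
*Assume (Indep) and uniform null $p$-values. One run of Algorithm 1 gives a set $\widehat R$ that satisfies (b) and*
$$
\mathbb P\big(|\widehat R\cap\mathcal H_0|\le q|\widehat R|+C'\log(2/\beta)\big)\ge1-\beta.
$$
*It uses $O(m^4\log^3m)$ evaluations of the global test. The constant $C'$ and the implied constant depend only on $(\alpha,q,K)$.*

For $\alpha=0.05$ and $q=0.1$, the value $K=12$ is allowed, whatever the test and the number of hypotheses.

### 3.3 Optimality of the factor $K$

An *absorbing rule* is any procedure, possibly randomized and of unlimited running time, whose output $R$ is $K$-absorbing with probability $1-o(1)$, uniformly in $p$, as $m\to\infty$.

**Theorem 3.6.** *In each case below there are monotone families such that, for every absorbing rule, the conclusion holds under some sequence of laws with independent $p$-values and uniform nulls.*

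*(i) Fix $K\ge1$ and $q<1/K$. The families can be taken single-step, and for some $c>0$,*
$$\mathbb P\big(|R\cap\mathcal H_0|\ge q|R|+cm\big)\to1.$$

*(ii) Fix $q\le1/4$, let $m$ run over perfect squares, and let $1\le K\le(\log m)/(64q)$. Then*
$$\mathbb P\big(|R\cap\mathcal H_0|>q|R|\big)\to1.$$

Hence the factor in Theorem 3.1 has the optimal order in $m$ and $q$ for fixed $\beta$. The factor in Theorem 3.5 is optimal up to a multiple $1+O(\alpha+q)$.

## 4 Construction of the reference set

Fix $\varepsilon\in(0,(1-\alpha)/4)$ and put
$$
\kappa=\frac{1-\alpha-4\varepsilon}{(1+\varepsilon)^2},\qquad
b_\ell=\frac{\varepsilon(1+\varepsilon)^{\ell-1}}{\ell(\ell+1)}\quad(\ell\ge1),\qquad
C_\varepsilon=\frac1\varepsilon\sum_{\ell\ge1}e^{\varepsilon(1-b_\ell)}<\infty.
$$

### 4.1 From a local test to a potential

We first discretize. Let $t_x=(1+\varepsilon)^{-x}$ for $0\le x\le L$, where $L$ is the first integer with $t_L\le\varepsilon/m$, and let $t_{L+1}=0$. The *cells* are the elements of $\Omega=[m]\times\{0,\dots,L\}$. The cell $\omega=(i,x)$ has weight
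$$
\gamma_\omega=(t_x-t_{x+1})/(1+\varepsilon).
$$
Thus $|\Omega|=O(m\log m)$ for fixed $\varepsilon$, and $\sum_\omega\gamma_\omega\le m$.

A set $Y\subset\Omega$ encodes the vector $y_i(Y)=\min\{t_{x+1}:(i,x)\in Y\}$, with $\min\varnothing=1$. The *observed cells* are
$$
O=\{(i,x):t_{x+1}\le Kp_i<t_x\}.
$$
Each hypothesis has at most one observed cell, and $y(O)\le Kp$.

For $B\subset[m]$, define $f_B(Y)=\varphi_{B^c}(y(Y)_{B^c})$, which is nondecreasing in $Y$. For $s\in[0,1]$, let $W_s$ contain each cell $\omega$ independently with probability $s\gamma_\omega$. Draw $n=\lceil12m|\Omega|/\varepsilon^2\rceil$ independent sets $W^1,\dots,W^n$, each distributed as $W_s$ with its own uniform $s$. The *potential* of $B$ is
$$
F_B(Y)=\frac1n\sum_{a=1}^nf_B(Y\cup W^a).
$$
By monotonicity,
$$
F_B(Y)<1\ \Longrightarrow\ f_B(Y)=0. \tag{4}
$$

**Proposition 4.1.** *With probability at least $1-2^{-m}$, every potential $F=F_B$ satisfies*
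$$
F(\varnothing)\le\alpha+2\varepsilon,\qquad
\sum_{\omega\in\Omega}\gamma_\omega\big(F(Y\cup\{\omega\})-F(Y)\big)\le1+\varepsilon\quad\text{for all }Y\subset\Omega. \tag{5}
$$

The second inequality is the only property of the tests that we use besides their level. It says that, from any state $Y$, only a small weight of cells can raise the potential by much.

### 4.2 Sweeping a set of cells

Let $F:2^\Omega\to[0,1]$ be nondecreasing. In state $Y$, the *cost* of $\omega$ is $F(Y\cup\{\omega\})-F(Y)$. The cell has *class* $\ell\ge1$ if its cost lies in $((1+\varepsilon)^{-\ell},(1+\varepsilon)^{1-\ell}]$. Let $\mu_\ell(Y)$ be the total weight of all cells of $\Omega$ in class $\ell$.

Give the cells independent uniform times $\tau_\omega\in[0,1]$, and let $g(z)=\min(1,e^{\varepsilon z})$.

> **Algorithm 1: Sweep$(F,Z)$, for $Z\subset\Omega$.**
>
> 1. Start with $Y=\varnothing$ and counters $X_\ell=1-b_\ell$.
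> 2. As time runs from $0$ to $1$, decrease each $X_\ell$ continuously at rate $\kappa\mu_\ell(Y)$.
> 3. Offer each $\omega\in Z$ at time $\tau_\omega$.
>    - If its cost is zero, keep it.
>    - If it has class $\ell$, remove it with probability $g(X_\ell)$ and keep it otherwise. In both cases, then increase $X_\ell$ by one.
>    - Add the cell to $Y$ if it was kept.
> 4. Return the removed cells.

A counter grows when its class receives more cells than its weight warrants, and the sweep then starts to remove that class. For $F=F_B$ the costs are multiples of $1/n$, so only $O(\log n)$ counters are ever used.

**Proposition 4.2.** *If $F$ satisfies (5), then for every $Z$ the final kept set satisfies $F(Y)<1$.*

Call a random set $N\subset\Omega$ *$\nu$-sparse* if
$$
\mathbb P(N=E\cup\{\omega\})\le\nu\gamma_\omega\,\mathbb P(N=E)\qquad\text{for all }E\subset\Omega,\ \omega\notin E.
$$

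**Proposition 4.3.** *Fix nondecreasing functions $F_1,\dots,F_J:2^\Omega\to[0,1]$ and a set $I\subset\Omega$. Let $N\subset\Omega\setminus I$ be $\nu$-sparse and independent of the times and coin tosses. Sweep $I\cup N$ with $F_1$, sweep the remaining cells with $F_2$, and so on, using the same times and fresh coins.*

*Let $D$ be the total number of cells removed, and $D_0$ the number removed from $N$. Put $\eta=e^{3\varepsilon}\nu/\kappa$. For every $r>0$, with probability at least $1-2e^{-r}$,*
$$
D_0\le\eta\,(D+JC_\varepsilon+r/\varepsilon)+r/\varepsilon. \tag{6}
$$

The deviation terms in (6) do not grow with $J$. This is the reason for sharing the times between sweeps.

### 4.3 Changing the local test

For a single-step family, one sweep of $O$ is enough. In general, removing hypotheses changes the relevant local test, so we must sweep again. The new test is selected by the data and may favor exactly those nulls whose $p$-values happen to be small. To guard against this, we hide the observed cells among decoys.

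> **Algorithm 2.** Regard the local tests as having level $\alpha=1/2$, and take $\varepsilon=1/10$.
>
> 1. Independently draw $W^1,\dots,W^n$, the times, and a decoy set $\Delta$ distributed as $W_{1/100}$.
> 2. Set $Z=O\cup\Delta$ and $B=\varnothing$.
> 3. Run Sweep$(F_B,Z)$ and delete the removed cells from $Z$. Add to $B$ every hypothesis whose observed cell was removed.
> 4. If $B$ has changed, repeat step 3. Otherwise return $\widehat R=B$.

Decoys never enter $B$. A run with $|\widehat R|=k$ therefore follows one of at most $(2m)^k$ sequences of tests, and (6) limits it to $O(k\log m)$ removals of null or decoy cells. Only a fraction $O(1/K)$ of these are observed null cells. This is where the logarithm comes from.

## 5 Discussion

### 5.1 Comparison to existing shortcuts

The shortcuts cited in Section 1.1 use the form of a particular test, and where they apply they are preferable to ours. Theorem 3.1 needs no such form. It also does not attempt to evaluate (2): it constructs a different valid bound that is nearly as good, which is why the hardness results do not apply.

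Multiplying the $p$-values can erase weak, dense evidence, which is the evidence that the forest bound of DBNR uses best. The two bounds can be combined by splitting the level and taking their minimum, as DBNR do with the Simes bound.

### 5.2 Limitations

The results are theoretical. The constants $C$ and $C'$ given by the proofs are large, the running time is not optimized, and we have not run numerical experiments. The loss $q|\widehat R|$ is global, so the guarantee says little about sets much smaller than $\widehat R$. Independence is essential to the proof.

Theorem 3.6 concerns absorbing sets. It leaves open whether a polynomial-time bound of another form can match all monotone families with $K$ independent of $m$.

## 6 Proofs

### 6.1 Proof of Lemma 2.1

Let $\varphi_A(p_A)=1$ if $V(S;(p_A,0_{A^c}))<|S\cap A|$ for some $S$. This test is monotone. Applying (1) with uniform nulls on $A$ and zero non-null $p$-values shows that it has level $\alpha$.

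If $\varphi_A(p_A)=0$, then $V(S;p)\ge V(S;(p_A,0_{A^c}))\ge|S\cap A|$ for all $S$. Maximize over such $A$. ∎

### 6.2 Proof of Proposition 4.1

Fix $B$. The set $W_s$ contains a cell of level $x=L$ with probability at most $mt_L\le\varepsilon$. After these cells are deleted, the encoded coordinates are independent. They are also superuniform, because for $x<L$,
$$
\mathbb P(y_i\le t_{x+1})\le\sum_{x'\ge x}\gamma_{(i,x')}=t_x/(1+\varepsilon)=t_{x+1}.
$$
Hence $\mathbb Ef_B(W_s)\le\alpha+\varepsilon$.

Now fix $Y$. The expectation of $f_B(Y\cup W_s)$ is affine in each inclusion probability $s\gamma_\omega$. Differentiating gives Russo's formula, and monotonicity gives a lower bound:
$$
\begin{aligned}
\frac d{ds}\mathbb Ef_B(Y\cup W_s)
&=\sum_\omega\gamma_\omega\,\mathbb E\big[f_B(Y\cup W_s\cup\{\omega\})-f_B(Y\cup(W_s\setminus\{\omega\}))\big]\\
&\ge\sum_\omega\gamma_\omega\,\mathbb E\big[f_B(Y\cup W_s\cup\{\omega\})-f_B(Y\cup W_s)\big].
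\end{aligned}
$$
The left side has integral at most one over $[0,1]$. So the sum in (5) is an average of $n$ independent variables with values in $[0,m]$ and mean at most one.

By the multiplicative Chernoff bound, this average exceeds $1+\varepsilon$ with probability at most $e^{-n\varepsilon^2/(3m)}\le e^{-4|\Omega|}$. By Hoeffding's inequality, the first condition in (5) fails with probability at most $e^{-2n\varepsilon^2}\le e^{-4|\Omega|}$. There are at most $2^{m+|\Omega|+1}\le8^{|\Omega|}$ conditions in all, and $(8e^{-4})^{|\Omega|}\le2^{-m}$. ∎

### 6.3 Proof of Proposition 4.2

Let $Y_u$ be the state at time $u$, and put $M_\ell=\int_0^1\mu_\ell(Y_u)\,du$. Cells of class $\ell$ cost more than $(1+\varepsilon)^{-\ell}$, so (5) gives
$$
\sum_\ell(1+\varepsilon)^{-\ell}M_\ell\le1+\varepsilon.
$$
When the $a$-th cell of class $\ell$ is offered, $X_\ell\ge a-b_\ell-\kappa M_\ell$. The cell can be kept only if $X_\ell<0$. Therefore at most $b_\ell+\kappa M_\ell$ cells of class $\ell$ are kept.

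The costs of the kept cells add up to $F(Y)-F(\varnothing)$. Consequently
$$
F(Y)\le\alpha+2\varepsilon+\sum_\ell(1+\varepsilon)^{1-\ell}(b_\ell+\kappa M_\ell)
\le\alpha+3\varepsilon+\kappa(1+\varepsilon)^2=1-\varepsilon.\qquad∎
$$

### 6.4 Proof of Proposition 4.3

Assign an independent coin to each pair consisting of a sweep and a cell. A sweep's decision at time $u$ involves no later cells, so the sweeps can be run simultaneously with the same outcome. At time $\tau_\omega$, the cell is offered to sweep 1, then to sweep 2 if it was kept, and so on.

For any $\omega\in\Omega$, let $g_{j,u}(\omega)$ be the probability that sweep $j$ would remove $\omega$ if it were offered at time $u$. This is determined by what happened strictly before $u$. Put
$$
\Lambda=\sum_{j=1}^J\int_0^1\sum_{\omega\in\Omega}\gamma_\omega\,g_{j,u}(\omega)\,du.
$$
Let $Q$ be the sum of the removal probabilities over all offers actually made. We compare $\Lambda$ with $Q$, then $Q$ with $D$, and finally $D_0$ with $\Lambda$.

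**Step 1.** Let $G(z)=\int_{-\infty}^zg$. Then
$$
0\le G(z)\le e^{\varepsilon z}/\varepsilon,\qquad G(z+1)-G(z)\le e^\varepsilon g(z).
$$
Consider the sum of $G(X_\ell)$ over all counters of all sweeps. It starts at no more than $JC_\varepsilon$ and stays nonnegative. Its jumps total at most $e^\varepsilon Q$. Between offers, each term decreases at rate $\kappa\mu_\ell(Y)g(X_\ell)$, so the continuous decrease totals $\kappa\Lambda$. Thus
$$
\kappa\Lambda\le JC_\varepsilon+e^\varepsilon Q. \tag{7}
$$

**Step 2.** Condition on $N$ and the times, and expose the offers in order. A Bernoulli variable $\xi$ of mean $v$ satisfies $\mathbb Ee^{-\varepsilon\xi}\le\exp\{-(1-e^{-\varepsilon})v\}$. Successive conditioning gives
$$
\mathbb E\exp\{(1-e^{-\varepsilon})Q-\varepsilon D\}\le1.
$$
Since $\varepsilon/(1-e^{-\varepsilon})\le e^\varepsilon$, Markov's inequality shows that, with probability at least $1-e^{-r}$,
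$$
Q\le e^\varepsilon(D+r/\varepsilon). \tag{8}
$$

**Step 3.** Let $\mathcal F_u$ be generated by the times of the cells of $I$, together with the identities, times and coins of the cells offered up to time $u$. Let $N_u$ be the part of $N$ offered by then. For $E\supset N_u$,
$$
\mathbb P(N=E\mid\mathcal F_u)\ \propto\ \mathbb P(N=E)\,(1-u)^{|E\setminus N_u|}.
$$
Pair each $E\not\ni\omega$ with $E\cup\{\omega\}$. For $\omega\notin N_u$, sparsity then gives
$$
\mathbb P(\omega\in N\mid\mathcal F_u)\le\nu\gamma_\omega(1-u).
$$
A cell of $N$ that has not yet arrived has hazard rate $1/(1-u)$. So $\omega$ arrives as a member of $N$ with intensity at most $\nu\gamma_\omega$. On arrival it is removed with conditional probability at most $\sum_jg_{j,u}(\omega)$.

The process $D_0(u)$ counting removals from $N$ therefore has a continuous compensator $A(u)$ with $A(1)\le\nu\Lambda$. The process $\exp\{\varepsilon D_0(u)-(e^\varepsilon-1)A(u)\}$ is a nonnegative local martingale, so its mean at time one is at most one. Since $(e^\varepsilon-1)/\varepsilon\le e^\varepsilon$, with probability at least $1-e^{-r}$,
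$$
D_0\le e^\varepsilon\nu\Lambda+r/\varepsilon. \tag{9}
$$
Substituting (7) and (8) into (9) gives (6). ∎

### 6.5 Proof of Theorem 3.1

**Running time.** Every sweep except the last enlarges $B$, so there are at most $m+1$ sweeps. Each visits at most $|\Omega|+1$ states, and each state needs $(|\Omega|+1)n$ test evaluations. The total is $O(m^5\log^3m)$.

**Part (b).** Work on the event of Proposition 4.1. The last sweep uses $F_{\widehat R}$. By Proposition 4.2 and (4), its kept set $Y$ satisfies $f_{\widehat R}(Y)=0$.

The set $Y$ contains all observed cells of hypotheses outside $\widehat R$. Hence $y_i(Y)\le(Kp)_i$ for $i\notin\widehat R$, and monotonicity shows that $\widehat R$ is $K$-absorbing.

**Part (a).** Split $O=O_0\cup O_1$ into null and non-null cells. Condition throughout on $W^1,\dots,W^n$ and on the non-null $p$-values. This fixes the potentials and $O_1$. The initial pool is $O_1\cup N$, where
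$$
N=O_0\cup(\Delta\setminus O_1).
$$

*Step 1: $N$ is sparse.* A null hypothesis $i$ has no observed cell with probability at least $1-1/K$. It has the cell $\omega=(i,x)$ with probability at most
$$
\frac{t_x}K\le\frac{(1+\varepsilon)^2\gamma_\omega}{\varepsilon K}.
$$
By (Indep), $O_0$ is $\nu_1$-sparse with $\nu_1=13/(K-1)$. We take $C$ large enough that $\nu_1\le1/100$. The set $\Delta\setminus O_1$ is $\nu_2$-sparse with $\nu_2=1/99$.

Every pair of sets with union $E\cup\{\omega\}$ arises from a pair with union $E$ by adding $\omega$ to the first set, the second, or both. By independence, $N$ is $\nu$-sparse with
$$
\nu=\nu_1+\nu_2+\nu_1\nu_2\le0.021.
$$
Since $\kappa=0.1/1.21$, we have $\eta=e^{0.3}\nu/\kappa\le1/2$.

*Step 2: few cells of $N$ are removed.* Consider a deterministic chain
$$
\varnothing=B_1\subsetneq\dots\subsetneq B_J\subset[m],\qquad|B_J|=k.
$$
Here $J\le k+1$. Such a chain is specified by an ordered list of $k$ hypotheses and a set of cut points, so there are at most $(2m)^k$ of them.

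For each chain, apply Proposition 4.3 to $F_{B_1},\dots,F_{B_J}$, with $I=O_1$ and
$$
r_k=k\log(4m)+\log(8/\beta).
$$
Use the algorithm's own pool, times and coins in every case. The total failure probability is at most
$$
\sum_{k\ge0}2(2m)^ke^{-r_k}=\beta/2.
$$
The actual run coincides with the run along one of these chains, with $k=|\widehat R|$. It removes at most $k$ cells of $O_1$, so $D\le D_0+k$. By (6), with probability at least $1-\beta/2$,
$$
D_0\le k+(k+1)C_{1/10}+30r_k.
$$
On this event, for an absolute constant $C_1$,
$$
\text{either }\widehat R=\varnothing\quad\text{or}\quad D_0\le C_1|\widehat R|\log(m/\beta). \tag{10}
$$

*Step 3: most of those cells are decoys.* Condition further on $N$, the times and the coins. Given $O_0=E$, the decoys are required to cover $N\setminus E$ and are unconstrained on $E$. So for $E\subset N$, the conditional probability that $O_0=E$ is proportional to
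$$
\mathbb P(O_0=E)\prod_{\omega\in E}\frac{100}{\gamma_\omega}.
$$
Adding a cell to $E$ multiplies this expression by at most $\pi=100\nu_1$. Hence a cell of $N$ lies in $O_0$ with conditional probability at most $\pi$, even after the membership of any other cells has been revealed.

Once the pool is formed, the algorithm asks whether a cell is observed only after removing it. Reveal these answers in order of removal. The next cell removed from $N$ is determined by the earlier answers, so it belongs to $O_0$ with conditional probability at most $\pi$. We can therefore couple the answers below independent Bernoulli$(\pi)$ variables.

Let $S_j$ be the partial sums of those variables, so that $|\widehat R\cap\mathcal H_0|\le S_{D_0}$. The averages $S_j/j$ form a nonnegative reversed martingale of mean $\pi$. By Doob's inequality, with probability at least $1-\beta/2$, we have $S_j\le2\pi j/\beta$ for all $j$.

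Together with (10), this shows that, with probability at least $1-\beta$,
$$
|\widehat R\cap\mathcal H_0|\le\frac{2600\,C_1\log(m/\beta)}{\beta(K-1)}\,|\widehat R|.
$$
The right side is at most $q|\widehat R|$ when $C$ is large enough. ∎

### 6.6 Proof of Corollary 3.3

For $z\ge0$, comparing normal densities gives
$$
\bar\Phi(z+\delta)\le e^{-\delta^2/2}\bar\Phi(z)=\bar\Phi(z)/K.
$$
So $Kp_i\le p_i^\delta$ whenever $p_i^\delta\le1/2$. The other coordinates of $p^\delta$ can be replaced by one without changing any test. Hence $V_\varphi(S;Kp)\le V_\varphi(S;p^\delta)$, and Corollary 3.2 applies. ∎

### 6.7 Proof of Theorem 3.5

Run Sweep$(F_\varnothing,O)$, and let $\widehat R$ consist of the hypotheses whose cells are removed. The count of evaluations is that of one sweep in Section 6.5.

On the event of Proposition 4.1, the global test accepts $y(Y)$ for the kept set $Y$. Since $y(Y)\le((Kp)_{\widehat R^c},1_{\widehat R})$ and the family is single-step, $\widehat R$ is $K$-absorbing.

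Condition on the non-null $p$-values and the potential. Under uniformity, a null cell $\omega$ is observed with probability $(1+\varepsilon)\gamma_\omega/K$. So $O_0$ is $\nu$-sparse with $\nu=(1+\varepsilon)/(K-1)$, and
$$
\eta=\frac{e^{3\varepsilon}(1+\varepsilon)^3}{(K-1)(1-\alpha-4\varepsilon)}.
$$
By the assumption on $K$, we can choose $\varepsilon=\varepsilon(\alpha,q,K)$ so that $\eta\le q$. Apply Proposition 4.3 with $J=1$, $I=O_1$, $N=O_0$ and $r=\log(2/\beta)$. With probability at least $1-\beta$,
$$
|\widehat R\cap\mathcal H_0|\le q|\widehat R|+C_\varepsilon+2\varepsilon^{-1}\log(2/\beta).\qquad∎
$$

### 6.8 Proof of Theorem 3.6

In both parts we draw the set of false nulls at random. By averaging, a failure probability under this prior is attained by some fixed configuration. Given the configuration, the $p$-values are independent, uniform on $[0,1]$ for true nulls and uniform on $[0,t/K]$ for false nulls. Call $i$ a *hit* if $p_i\le t/K$.

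**(i)** Choose $t>0$ so small that $v=t(1+2t)<1$ and
$$
q'=\frac{1-v}{K(1+2t)}>q.
$$
Let the global test reject when more than $(1+t)tm$ of its arguments are at most $t$. Its level tends to zero.

Make each null false independently with probability $\rho$, where $\rho+(1-\rho)t/K=v$. There are then $vm+o_{\mathbb P}(m)$ hits. An absorbing set must therefore have size at least $t^2m-o_{\mathbb P}(m)$.

Given $p$, the hypotheses are true independently of each other. A non-hit is surely true. A hit is true with probability $(1-\rho)t/(Kv)$, which is at least $q'$ because $\rho\le v$. Given $p$ and $R$, the variable $|R\cap\mathcal H_0|$ thus has mean at least $q'|R|$ and variance at most $|R|$. Chebyshev's inequality proves the claim for any $c<(q'-q)t^2$.

**(ii)** Write $m=M^2$, split $[m]$ into $M$ blocks of size $M$, and put $t=(\log M)/(4M)$. Let $\varphi_A$ reject if $A$ contains at least $M^{3/4}$ complete blocks and each of them has an argument at most $t$. These tests are monotone. Since $(1-t)^M\ge e^{-2tM}=M^{-1/2}$, their level is at most $\exp(-M^{1/4})$.

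Place one false null uniformly at random in each block. Every block then has a hit. An absorbing set must leave fewer than $M^{3/4}$ blocks intact, so
$$
|R|>M-M^{3/4}.
$$
Independently across blocks, a second hit occurs with probability at least
$$
1-e^{-(M-1)t/K}\ge1-e^{-(\log m)/(16K)}\ge1-e^{-4q}=:a,
$$
and $a>2q$ because $q\le1/4$. Hence at most $(1-a)M+o_{\mathbb P}(M)$ hypotheses are the only hit in their block.

Given $p$, the false null in each block is uniform among its hits, independently across blocks. Every hypothesis that is not the only hit in its block is therefore true with probability at least $1/2$. Given $p$ and $R$, the variable $|R\cap\mathcal H_0|$ has mean at least $(a/2-o_{\mathbb P}(1))|R|$. Its variance is at most $|R|$, since the number of false nulls in $R$ is a sum of independent Bernoulli variables. As $a/2>q$ and $|R|\to\infty$, Chebyshev's inequality completes the proof. ∎
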